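# Gaussian Approximation for Stable Noise via Jensen's Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Short proofs are given for the results of Riabiz, Ardeshiri, Kontoyiannis and Godsill on replacing the tail of the LePage series of an $\alpha$-stable law by a Gaussian. In the symmetric case, the exact and approximate variables are normal variance mixtures. The normal distribution function, viewed as a function of the variance, bends less than a fixed multiple of the logarithm, so Jensen's inequality controls their Kolmogorov distance. With truncation parameter $c$, this gives closed-form bounds of order $1/c$ for the tail and of order $c^{1-4/\alpha}$ for the full series. Each of the three earlier nonasymptotic bounds on these distances is recovered, for all parameter values and with a factor of two to spare. The asymptotic normality of the tail, for general weights with finite variance, is reduced to the classical central limit theorem. No characteristic functions or smoothing inequalities are needed.

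## I. Introduction

Stable distributions are a standard model for noise with occasional very large values, but the lack of a closed-form density makes them awkward for inference. One remedy starts from the Poisson series representation (PSR), or LePage series, of a stable variable. The terms that arrive before a time $c$ are kept, and the remainder, called the *residual*, is replaced by a Gaussian with the same mean and variance. Choosing $c$ requires explicit bounds on the resulting error.

### A. Earlier work

Such bounds were obtained by Riabiz, Ardeshiri, Kontoyiannis and Godsill [1], who prove four theorems:

1. The standardized residual is asymptotically normal if the weights of the series have finite variance [1, Theorem 1].
2. For centred Gaussian weights, its Kolmogorov distance from the normal law is at most an explicit quantity $B_1=O(1/c)$ [1, Theorem 2].
3. The same distance is at most $B_2=O(1/\sqrt c)$, which is better than $B_1$ for small $\alpha$ and $c$ [1, Theorem 4].
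4. For the same weights, the distance between the stable law and its approximation is at most an explicit quantity $B_5$ [1, Theorem 5].

The three bounds are derived from Esséen's smoothing lemma and a sequence of inequalities for incomplete gamma functions and their derivatives. Gaussian approximation of the small jumps of Lévy processes is studied in [2], [3]. Skewed stable laws and normal variance-mean mixtures are considered in [4] and [5], respectively.

Two further lines of work are close to our argument. Ledoux and Paulauskas [6] bound the error of plain truncation by conditioning on the arrival times and comparing two Gaussians to first order; see also [7] and [1, Proposition 6]. Heyde, Leslie, Hall and Shaked [8]–[11] bound the distance of a scale mixture from its parent law by moments of the mixing variable. A bound of that kind, in terms of the variance, already gives the order $1/c$ for the residual.

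### B. Main contributions and paper organisation

We prove all four theorems at full strength, without using any result of [1]. The main tool, Lemma 1, is a mixture inequality in which the variance of the mixing variable $V$ is replaced by the Jensen gap $\log\mathbb E[V]-\mathbb E[\log V]$. Its constant is small enough to recover $B_1$, $B_2$ and $B_5$. Comparing Jensen gaps through second derivatives is a classical device [12], [13]. We have not found this particular inequality in the literature.

Section II sets up the problem, and Section III proves asymptotic normality. Section IV contains Lemma 1, and Section V gives two estimates of the Jensen gap. The error bounds follow in Section VI. In Section VII they are compared with those of [1]; only there are the piecewise envelopes of [1] needed. The remaining proofs are in the appendices. The two propositions of [1] that concern truncation without a Gaussian correction are not treated here.

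### C. Notation

Throughout, $\alpha\in(0,2)$, $\alpha\ne1$, and
$$a:=\frac{\alpha}{2},\qquad \eta:=\frac{1-a}{a}.$$
We write $Z$ for a standard normal random variable (RV), independent of all other RVs, with distribution function $\Phi$ and density $\varphi$. The Kolmogorov distance is
$$\Delta(S,T):=\sup_x|\mathbb P(S\le x)-\mathbb P(T\le x)|.$$
The incomplete gamma functions are $\gamma(s,x):=\int_0^xy^{s-1}e^{-y}dy$ and $\Gamma(s,x):=\Gamma(s)-\gamma(s,x)$.

We use Campbell's theorem [14, Section 3.2]. For a Poisson process with mean measure $\nu$, the sum $\Sigma$ of a function $f$ over its points has mean $\int f\,d\nu$ and variance $\int f^2d\nu$ when $f\in L^1(\nu)\cap L^2(\nu)$. For any $f\ge0$, it satisfies $\log\mathbb E[e^{-\Sigma}]=-\int(1-e^{-f})\,d\nu$.

## II. The Truncated Poisson Series

Let $\{\Gamma_j\}$ be the arrival times of a unit rate Poisson process. Let $\{W_j\}$ be i.i.d. weights, independent of $\{\Gamma_j\}$, with $0<\mathbb E[W_1^2]<\infty$. For $c>0$, define
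$$X_{(0,c)}:=\sum_{\Gamma_j\le c}W_j\Gamma_j^{-1/\alpha},$$
$$R_{(c,\infty)}:=\lim_{d\to\infty}\Bigg[\sum_{c<\Gamma_j\le d}W_j\Gamma_j^{-1/\alpha}-\mathbb E[W_1]\,\frac{\alpha\, d^{1-1/\alpha}}{\alpha-1}\,\mathbf 1(\alpha>1)\Bigg].\tag{1}$$
The sum $X:=X_{(0,c)}+R_{(c,\infty)}$ is the PSR of a strictly $\alpha$-stable RV [15, Theorem 1.4.5]. Put
$$m_{(c,\infty)}:=\mathbb E[W_1]\,\frac{\alpha\,c^{1-1/\alpha}}{1-\alpha},\qquad S^2_{(c,\infty)}:=\mathbb E[W_1^2]\,\frac{c^{1-2/\alpha}}{\eta}.$$
The standardized residual and the approximation to $X$ are
$$Z_{(c,\infty)}:=\frac{R_{(c,\infty)}-m_{(c,\infty)}}{S_{(c,\infty)}},\qquad \hat X:=X_{(0,c)}+m_{(c,\infty)}+S_{(c,\infty)}Z.$$

It is convenient to work with the points $T_j:=\Gamma_j/c$. They form a Poisson process of rate $c$, and the truncation now takes place at time 1.

## III. Asymptotic Normality of the Residual

After this rescaling, the standard superposition property of Poisson processes turns the residual into a sum of i.i.d. terms.

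**Theorem 1.** *If $0<\mathbb E[W_1^2]<\infty$, then $Z_{(c,\infty)}$ converges in distribution to $Z$ as $c\to\infty$.*

*Proof.* Take a Poisson process of rate $r$ on $(1,\infty)$, whose points $t$ carry i.i.d. marks $W$ distributed as $W_1$. Let $Y_r$ be the limit, as $d\to\infty$, of $\sum_{t\le d}Wt^{-1/\alpha}$ minus its mean. By Campbell's theorem this limit exists in $L^2$, with mean zero and variance $r\tau^2$, where
$$\tau^2=\mathbb E[W_1^2]\int_1^\infty t^{-2/\alpha}dt=\frac{\mathbb E[W_1^2]}{\eta}.$$
The mean of the bracket in (1) tends to $m_{(c,\infty)}$. Using the points $T_j$, we therefore have $R_{(c,\infty)}-m_{(c,\infty)}=c^{-1/\alpha}Y_c$, that is, $Z_{(c,\infty)}=Y_c/(\tau\sqrt c)$.

A process of rate $c$ is a superposition of $n=\lfloor c\rfloor$ independent unit rate processes and one of rate $c-n$. So $Y_c$ is distributed as a sum of $n$ independent copies of $Y_1$, plus a centred term of variance less than $\tau^2$. The classical central limit theorem and Slutsky's lemma give the result. ∎

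## IV. The Comparison Lemma

The following inequality takes the place of the smoothing lemma.

**Lemma 1.** *Let $A\ge0$ and $V>0$ be independent RVs, with $\mu:=\mathbb E[V]<\infty$ and $\mathbb E|\log V|<\infty$. Then*
$$\Delta\big(\sqrt{A+V}\,Z,\ \sqrt{A+\mu}\,Z\big)\le\frac17\,\mathbb E\Big[\log\frac{A+\mu}{A+V}\Big].$$

The expectation on the right exists, because
$$\Big|\log\frac{A+\mu}{A+V}\Big|\le\Big|\log\frac{\mu}{V}\Big|.\tag{2}$$

*Proof.* Fix $x$, and let $f(t):=\mathbb P(\sqrt t\,Z\le x)=\Phi(x/\sqrt t)$ for $t>0$. With $y=x/\sqrt t$,
$$f''(t)=\frac{(3y-y^3)\varphi(y)}{4t^2}.$$
The numerator has its extrema at $y^2=3\pm\sqrt6$, where its absolute value is less than $0.551<4/7$. Hence $|f''(t)|\le1/(7t^2)$, and both functions $\pm f(t)-\frac17\log t$ are convex. Jensen's inequality, applied to each of them conditionally on $A$, gives
$$\big|\mathbb E[f(A+V)\mid A]-f(A+\mu)\big|\le\frac17\,\mathbb E\Big[\log\frac{A+\mu}{A+V}\,\Big|\,A\Big].$$
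Take expectations, and then the supremum over $x$. ∎

## V. The Conditional Variances

From here on, $W_1\sim\mathcal N(0,\sigma_W^2)$, as in the nonasymptotic results of [1]. Define the independent RVs
$$U:=\sum_{T_j\le1}T_j^{-1/a},\qquad V:=\sum_{T_j>1}T_j^{-1/a}.$$
By Campbell's theorem,
$$\mu:=\mathbb E[V]=\frac c\eta,\qquad v:=\operatorname{Var}(V)=\frac{ca}{2-a}.$$
Given the arrival times, $X_{(0,c)}$ and $R_{(c,\infty)}$ are independent centred Gaussians with variances $\kappa^2U$ and $\kappa^2V$, where $\kappa:=\sigma_Wc^{-1/\alpha}$. Also $S^2_{(c,\infty)}=\kappa^2\mu$. Since $\Delta$ is invariant under a common change of scale,
$$\Delta(Z_{(c,\infty)},Z)=\Delta\big(\sqrt V Z,\sqrt\mu\,Z\big),\qquad \Delta(X,\hat X)=\Delta\big(\sqrt{U+V}\,Z,\sqrt{U+\mu}\,Z\big).\tag{3}$$
These are the cases $A=0$ and $A=U$ of Lemma 1, so it remains to estimate the Jensen gap.

### A. An estimate by convexity

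The first estimate is a second application of Jensen's inequality. It is proved in Appendix A.

**Lemma 2.** *The RV $\log V$ is integrable, and $\mathbb E[\log(\mu/V)]\le\eta\log(1+1/c)$.*

### B. An estimate by Laplace transforms

For $u\ge0$, Campbell's theorem gives $\mathbb E[e^{-uV}]=e^{cg(u)}$ and $\mathbb E[e^{-uU}]=e^{cq(u)}$, where
$$g(u):=\int_1^\infty\big(e^{-ut^{-1/a}}-1\big)\,dt=1-e^{-u}-u^a\gamma(1-a,u),\tag{4}$$
$$q(u):=\int_0^1\big(e^{-ut^{-1/a}}-1\big)\,dt=-1+e^{-u}-u^a\Gamma(1-a,u).\tag{5}$$
The closed forms, which also appear in [1], follow by integrating by parts and substituting $y=ut^{-1/a}$. Adding them,
$$g(u)+q(u)=-\Gamma(1-a)\,u^a.\tag{6}$$

The second estimate is proved in Appendix B.

**Lemma 3.** *If $A\ge0$ is independent of $V$, then*
$$\mathbb E\Big[\log\frac{A+\mu}{A+V}\Big]\le\frac v2\int_0^\infty u\,\mathbb E\big[e^{-u(A+V)}\big]\,du.$$

## VI. Nonasymptotic Bounds

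### A. The residual

**Theorem 2.** *Let $W_1\sim\mathcal N(0,\sigma_W^2)$. For every $c>0$,*
$$\Delta(Z_{(c,\infty)},Z)\le\frac\eta7\log\Big(1+\frac1c\Big)\le\frac{2-\alpha}{7\alpha c},\tag{7}$$
*and also*
$$\Delta(Z_{(c,\infty)},Z)\le\frac v{14}\int_0^\infty u\,e^{cg(u)}\,du.\tag{8}$$

*Proof.* Apply Lemma 1 with $A=0$ to (3). Then Lemma 2 gives (7), and Lemma 3 gives (8). ∎

**Remark 1.** The bound (7) is useful also for small $\alpha$. For $\alpha=0.2$, it is reported in [1] that $B_1<1$ only when $c>115$. At $c=115$, (7) is below $0.012$.

### B. The approximate stable law

**Theorem 3.** *Let $W_1\sim\mathcal N(0,\sigma_W^2)$. For every $c>0$,*
$$\Delta(X,\hat X)\le\frac v{14}\int_0^\infty u\,e^{cq(u)+cg(u)}\,du=\frac{\Gamma(4/\alpha)}{7(4-\alpha)\,\Gamma(1-\alpha/2)^{4/\alpha}}\;c^{1-4/\alpha}.\tag{9}$$

*Proof.* Apply Lemmas 1 and 3 with $A=U$ to (3). By (6), the integral equals $\Gamma(2/a)\big/\big(a\,[c\,\Gamma(1-a)]^{2/a}\big)$. ∎

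## VII. Comparison with the Earlier Bounds

We now state the bounds of [1], which are defined for $c>1$. Let
$$K(a):=\frac1\pi\Big[\frac a{2(2-a)}+\frac1{\eta^2}\Big],\qquad 
h(u):=\begin{cases}-g(1)\,u,&0\le u\le1,\\ e^{-1}-1+\gamma(1-a,1)\,u^a,&u>1.\end{cases}$$
Given nodes $0=u_0<\dots<u_N=1$, let $L$ be the function that agrees with $cq$ at the nodes, is linear between them, and is constant on $[1,\infty)$. Then
$$B_1:=cK(a)\int_0^\infty u\,e^{-(c-1)h(u)}du,\qquad B_5:=cK(a)\int_0^\infty u\,e^{L(u)-(c-1)h(u)}du.\tag{10}$$

In [1] these integrals are displayed in evaluated form. Write $k=(c-1)g(1)$ and $l=(c-1)\gamma(1-a,1)$. On $[u_i,u_{i+1}]$ write $L(u)=m_iu+q_i$, and put $\tilde m_i=m_i+k$. Integrating piece by piece,
$$B_1=cK(a)\Big\{\frac{1+(k-1)e^k}{k^2}+J\Big\},\qquad J:=e^{(c-1)(1-e^{-1})}\,\frac{\Gamma(2/a,l)}{a\,l^{2/a}},$$
$$B_5=cK(a)\Bigg\{\sum_{i=0}^{N-1}\frac{e^{q_i}}{\tilde m_i}\Big[e^{\tilde m_iu}\Big(u-\frac1{\tilde m_i}\Big)\Big]_{u_i}^{u_{i+1}}+e^{cq(1)}J\Bigg\}.$$
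These are the expressions in [1, Theorems 2 and 5].

Finally, for $\delta\in(0,2)$ and $z:=(c-1)g(2-\delta)$, the bound of [1, Theorem 4] is
$$B_2:=\frac{9.6\sqrt\eta}{\pi\sqrt{2(2-\delta)c}}+\frac{cK(a)(2-\delta)^2}{z^2}\big\{1-(1-z)e^z\big\}.$$

The following corollary, proved in Appendix C, contains all three of those theorems.

**Corollary 4.** *Let $W_1\sim\mathcal N(0,\sigma_W^2)$. For every $c>1$, every $\delta\in(0,2)$ and every choice of nodes,*
$$\Delta(Z_{(c,\infty)},Z)\le\tfrac12\min\{B_1,B_2\},\qquad \Delta(X,\hat X)\le\tfrac12B_5.$$

**Remark 2.** For fixed nodes, $\tilde m_0$ is asymptotically a negative multiple of $c$, so the first interval alone contributes a term of order $1/c$ to $B_5$. Since $1-4/\alpha<-1$, the bound (9) has a strictly better rate for every $\alpha$.

## Appendix A: Proof of Lemma 2

By the memoryless property, $V$ has the law of $\sum_{j\ge1}(1+\Gamma_j/c)^{-1/a}$, so we may take it equal to this sum. We compare it with the sum obtained by replacing each $\Gamma_j$ by its mean $j$. Put
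$$Q:=\sum_{j\ge1}\Big(1+\frac jc\Big)^{-1/a},\qquad p_j:=\frac{(1+j/c)^{-1/a}}{Q},\qquad y_j:=\frac{c+\Gamma_j}{c+j}.$$
The $p_j$ sum to 1, and $\mathbb E[y_j]=1$. Using $y\le e^{y-1}$ and then Jensen's inequality,
$$\frac VQ=\sum_jp_j\,y_j^{-1/a}\ge\sum_jp_j\,e^{(1-y_j)/a}\ge\exp\Big\{\frac1a\Big(1-\sum_jp_jy_j\Big)\Big\}.$$
The last exponent is integrable with mean zero. Since also $\log V\le V$, it follows that $\log V$ is integrable and $\mathbb E[\log V]\ge\log Q$. Finally,
$$Q\ge\int_1^\infty\Big(1+\frac xc\Big)^{-1/a}dx=\mu\Big(1+\frac1c\Big)^{-\eta}.\qquad∎$$

## Appendix B: Proof of Lemma 3

For $x,y>0$, Frullani's formula reads $\log(y/x)=\int_0^\infty(e^{-ux}-e^{-uy})\,du/u$, and its integrand has constant sign. By (2) and Lemma 2, Fubini's theorem applies and gives
$$\mathbb E\Big[\log\frac{A+\mu}{A+V}\Big]=\int_0^\infty\mathbb E[e^{-uA}]\,\big(e^{cg(u)}-e^{-\mu u}\big)\,\frac{du}u.$$
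Since $e^{-y}-1+y\le y^2/2$ for $y\ge0$,
$$D:=cg(u)+\mu u=c\int_1^\infty\big(e^{-ut^{-1/a}}-1+ut^{-1/a}\big)\,dt\le\frac{vu^2}2.$$
Therefore
$$e^{cg(u)}-e^{-\mu u}=e^{cg(u)}(1-e^{-D})\le\mathbb E[e^{-uV}]\,\frac{vu^2}2.$$
Substituting this and using the independence of $A$ and $V$ gives the result. ∎

## Appendix C: Proof of Corollary 4

*The bounds $B_1$ and $B_5$.* The integrals in (4) and (5) show that $g$ and $q$ are convex, nonincreasing and zero at the origin. Hence $cq\le L$ everywhere, and $g\le-h$ on $[0,1]$. For $u>1$, (4) gives
$$-h(u)-g(u)=\int_1^u\big[(u/y)^a-1\big]e^{-y}\,dy\ge0.$$
As $g\le0$, we have $cg\le(c-1)g\le-(c-1)h$ everywhere. So the integrands in (8) and (9) are at most the corresponding integrands in (10). For the constants in front,
$$\frac v{14}=\frac{ca}{14(2-a)}\le\frac\pi7\,cK(a)\le\frac12\,cK(a).$$

*The bound $B_2$.* The second term of $B_2$ is nonnegative because $1-z\le e^{-z}$, and the first term exceeds $\sqrt{\eta/c}$. A Kolmogorov distance is at most 1, so (7) gives
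$$\Delta(Z_{(c,\infty)},Z)\le\Delta(Z_{(c,\infty)},Z)^{1/2}\le\sqrt{\frac{\eta}{7c}}\le\frac12B_2.\qquad∎$$
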